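\documentclass{amsart}

\usepackage{amssymb}
\usepackage{array}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\times}
\newcommand{\one}{\mathbf{1}}
\newcommand{\imat}{\sqrt{-1}}
\newcommand{\oX}{\overline{X}{}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[An elementary computation of E-polynomials]{An elementary computation of the E-polynomials of the $\SL(2,\CC)$-character varieties of surface groups}
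\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Mart\'{\i}nez and Mu\~noz for the E-polynomials of the $\SL(2,\CC)$-character varieties of a surface with one puncture, in every genus and for every holonomy. A change of variables replaces commutators by squares, and the resulting recursion is diagonalized by solving one linear equation. The proof uses no finite fields, no character table and no monodromy representations.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G=\SL(2,\CC)$, and fix $g\geq 1$ and $C\in G$. The representations into $G$ of the fundamental group of a once-punctured surface of genus $g$, with holonomy $C$ at the puncture, form the affine variety
$$
\oX^g_C=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in G^{2g} \ \Big|\ \prod_{i=1}^g[A_i,B_i]=C\Big\},
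$$
where $[A,B]=ABA^{-1}B^{-1}$. Its quotient by conjugation is the character variety
$$
\cM_C=\oX^g_C/\!/\Stab(C).
$$
Up to conjugacy, $C$ is one of
$$
\Id,\quad -\Id,\quad J_+=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
J_-=\begin{pmatrix}-1&1\\0&-1\end{pmatrix},\quad
\xi_\lambda=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\ \lambda\neq0,\pm1 .
$$
The stabilizer of $J_\pm$ is not reductive, and $\cM_{J_\pm}$ stands for the orbit space, as in \cite{MM}.

\medskip

The E-polynomials of these spaces were found by Logares, Mu\~noz and Newstead \cite{LMN} for $g=1,2$, and by Mart\'{\i}nez and Mu\~noz \cite{MM3,MM} in higher genus. Their argument starts from the low genus cases, follows the monodromy of the cohomology through a long list of strata, and ends by diagonalizing an $8\x8$ matrix of polynomials. It was later recast as a topological quantum field theory and refined to virtual classes \cite{GLM,GP,Vo,VoT}.

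A second route is the arithmetic method of Hausel and Rodriguez-Villegas \cite{HRV}. Mereb \cite{Me} applied it to $C=-\Id$, and Baraglia and Hekmati \cite{BH} to $C=\Id$. It is the shortest earlier route that we know of, but it rests on substantial results: Katz's theorem comparing point counts with Hodge numbers, Frobenius' formula, the classification of the irreducible characters of $\SL(2,\FF_q)$, and a description of the $\FF_q$-points of the quotient.

Here we work over $\CC$ and treat the five holonomies together. Beyond general properties of E-polynomials and of quotients, we need only linear algebra with $2\x2$ matrices. We prove the following, which is the main theorem of \cite{MM}.

\begin{thm}[Mart\'{\i}nez--Mu\~noz]\label{thm:main}
For every $g\geq1$, and with $q=uv$,
\begin{align*}
e(\cM_{\Id})={}&(q^3-q)^{2g-2}+(q^2-1)^{2g-2}-q(q^2-q)^{2g-2}-2^{2g}q^{2g-2}\\
&+\tfrac12q^{2g-2}(q+2^{2g}-1)\big((q+1)^{2g-2}+(q-1)^{2g-2}\big)\\
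&+\tfrac12q\big((q+1)^{2g-1}+(q-1)^{2g-1}\big),\\
e(\cM_{-\Id})={}&(q^3-q)^{2g-2}+(q^2-1)^{2g-2}-2^{2g-1}(q^2+q)^{2g-2}+(2^{2g-1}-1)(q^2-q)^{2g-2},\\
e(\cM_{J_+})={}&(q^3-q)^{2g-2}(q^2-1)+(2^{2g-1}-1)(q-1)(q^2-q)^{2g-2}\\
&-2^{2g-1}(q+1)(q^2+q)^{2g-2}+\tfrac12q^{2g-2}(q-1)\big((q-1)^{2g-1}-(q+1)^{2g-1}\big),\\
e(\cM_{J_-})={}&(q^3-q)^{2g-2}(q^2-1)+(2^{2g-1}-1)(q-1)(q^2-q)^{2g-2}\\
&+2^{2g-1}(q+1)(q^2+q)^{2g-2},\\
e(\cM_{\xi_\lambda})={}&(q^3-q)^{2g-2}(q^2+q)+(q^2-1)^{2g-2}(q+1)+(2^{2g}-2)q(q^2-q)^{2g-2}.
\end{align*}
\end{thm}

The proof has three steps. First, an explicit substitution turns $[A,B]$ into $Y_1^2Y_2^2$, and square roots in $G$ are given by the Cayley--Hamilton theorem. The symmetries of the commutator then reduce the problem to one operator, convolution with the unipotent cone (Section \ref{sec:squares}). Second, this cone is a union of lines, and the trace is an affine function on every translate of such a line. This gives a single formula for the operator, Lemma \ref{lem:key}, from which its eigenvectors are read off (Section \ref{sec:X}). Third, we pass to the quotient (Section \ref{sec:M}). No low genus case is needed as input. The separate theorem of \cite{MM} that $\cM_C$ is of balanced type is neither used nor reproved.

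Several ingredients come from earlier work. Convolution of varieties over $G$ is used by Vogel \cite{Vo}, building on \cite{GLM}. He also shows that $\oX^g_{\Id}$ and $\{Y_1^2\cdots Y_{2g}^2=\Id\}$ have the same virtual class, and explains this by point counting. We start instead from a bijection between them, based on the usual passage between the two presentations of the Klein bottle group. Lemma \ref{lem:klein} is the classical Brauer relation of $\ZZ_2\x\ZZ_2$, and the lines in the unipotent cone form its Springer resolution. The classes $\eta$, $\sigma$ and $\theta_+$ below imitate the Legendre symbol, the Steinberg character and the mean of the two Weil characters. The principle that geometric eigenvectors correspond to sums of characters is developed in \cite{GHV}. Finally, for $C=\Id$ we remove the reducible locus as in \cite{MM}, with a shorter count.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
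\section{E-polynomials}\label{sec:E}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Varieties are complex and quasi-projective, and may be reducible. The E-polynomial of $Z$ is
$$
e(Z)=\sum_{k,i,j}(-1)^k h^{i,j}\big(H^k_c(Z)\big)u^iv^j .
$$
We use three standard facts. For the mixed Hodge theory behind the first two, see \cite{De,DK}.
\begin{itemize}
\item[(E1)] $e$ is additive for finite partitions into locally closed (or constructible) subsets, it is multiplicative for products, and $e(\CC)=uv=q$. Hence it is multiplicative for Zariski locally trivial bundles. It is also preserved by bijective morphisms, since these are isomorphisms on suitable strata.
\item[(E2)] If a finite group $\Gamma$ acts on $Z$, then $H_c^*(Z/\Gamma)=H^*_c(Z)^\Gamma$ as mixed Hodge structures. For $\Gamma=\ZZ_2$ we write $e(Z)^+=e(Z/\ZZ_2)$ and $e(Z)^-=e(Z)-e(Z)^+$. By the K\"unneth formula, $e^+-e^-$ is multiplicative for diagonal actions.
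\item[(E3)] If $Z\to S$ is a principal $\PGL(2,\CC)$-bundle in the \'etale topology, then $e(Z)=(q^3-q)e(S)$. This is the multiplicativity of $e$ for principal bundles under connected groups \cite[Proposition 2.4 and Remark 2.5]{LMN}, applied over smooth strata of $S$.
\end{itemize}
For example, projecting to the first column gives $e(G)=q^3-q$. Let $P$ be the variety of ordered pairs of distinct points of $\PP^1$. Its quotient by the swap is the complement of a conic in $\PP^2$, so
\begin{equation}\label{eqn:P}
e(P)=q^2+q,\qquad e(P/\ZZ_2)=q^2 .
\end{equation}

The \emph{class} $[Z]$ of a morphism $\phi:Z\to G$ is the function that assigns to each variety $W\to G$ the polynomial $e(Z\x_GW)$. Let $K$ be the $\QQ[u,v]$-module spanned by these functions. By (E1), classes are additive and are preserved by bijective morphisms over $G$. Also, a Zariski locally trivial bundle over $Z$ with fibre $V$ has class $e(V)[Z]$. For $f\in K$, we write $f(C)$ for its value at $W=\{C\}$ and $e(f)$ for its value at $W=G$. Thus $[Z](C)=e(\phi^{-1}(C))$ and $e([Z])=e(Z)$.

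There are two products on $K$, the pointwise product and the convolution:
$$
[Z]\cdot[Z']=[Z\x_GZ'],\qquad [Z]*[Z']=\big[Z\x Z'\to G,\ (z,z')\mapsto\phi(z)\phi'(z')\big].
$$
Their values at $\psi:W\to G$ are the values of $[Z]$ at $Z'\x_GW$ and at $Z'\x W$ respectively, the latter mapped to $G$ by $\psi(w)\phi'(z')^{-1}$. So they respect linear relations in the first factor, and similarly in the second, and they extend bilinearly to $K$. Both are associative, with units $\one=[G]$ and $\delta=[\{\Id\}]$ respectively. Moreover
\begin{equation}\label{eqn:mass}
e(f*f')=e(f)e(f'),\qquad \one*f=e(f)\one ,
\end{equation}
the second by the change of variables $(y,z)\mapsto(y\phi(z),z)$ on $G\x Z$.

\begin{lem}\label{lem:klein}
Let $\Gamma=\ZZ_2\x\ZZ_2$ act on $Z$, preserving the map to $G$, and let $\Gamma_1,\Gamma_2,\Gamma_3$ be its subgroups of order two. Then
$$
[Z]+2[Z/\Gamma]=[Z/\Gamma_1]+[Z/\Gamma_2]+[Z/\Gamma_3].
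$$
\end{lem}

\begin{proof}
Evaluate at $W$, and split $H^*_c(Z\x_GW)$ into the four joint eigenspaces of $\Gamma$. By (E2), each side counts the invariant eigenspace three times and each of the others once.
\end{proof}

Let $t$ be the trace function on $G$. For a polynomial $p(t)$, set
$$
\eta(p)=\big[\{(x,\tau)\in G\x\CC\mid \tau^2=p(\tr x)\}\big]-\one .
$$
Then
\begin{equation}\label{eqn:eta}
\eta(p)\cdot\eta(p')=\eta(pp'),\qquad \eta(p^2)=\one-[\{p=0\}].
\end{equation}
The second equality holds because $\tau^2=p^2$ means $\tau=\pm p$. For the first, let $\Gamma$ change the signs of $\tau,\tau'$ in $Z=\{\tau^2=p,\ \tau'^2=p'\}$. Then $Z/\Gamma=G$, and the functions $\tau$, $\tau'$, $\tau\tau'$ map the three intermediate quotients bijectively to the double covers defined by $p$, $p'$, $pp'$. So Lemma \ref{lem:klein} reads $(\one+\eta(p))\cdot(\one+\eta(p'))=\one+\eta(p)+\eta(p')+\eta(pp')$.

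The computation involves only $\one$ and the classes
\begin{gather*}
\delta_\pm=[\{\pm\Id\}],\qquad \nu_\pm=[\{t=\pm2\}],\\
\theta_\pm=\eta(2\mp t)+q\delta_\pm,\qquad \sigma=\eta(4-t^2)+q\delta_++q\delta_- .
\end{gather*}
Note that $\delta=\delta_+$. We also write $\nu=\nu_+$, the class of the unipotent cone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Replacing commutators by squares}\label{sec:squares}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $h$ be the class of the commutator map $G^2\to G$, so that
$$
e(\oX^g_C)=h^{*g}(C).
$$
Let $s$ be the class of $G\to G$, $Y\mapsto -Y^2$, and let $r$ be the class of the induced map $G/\{\pm\Id\}\to G$.

\begin{lem}\label{lem:CH}
We have $r=\one+q^2\delta-\nu$ and $s=r+\theta_+$.
\end{lem}

\begin{proof}
Put $x=-Y^2$ and $\tau=\tr Y$. By Cayley--Hamilton, $\tau Y=\Id-x$, and so $\tau^2=2-\tr x$. As $\det(\Id-x)=2-\tr x$ for all $x\in G$, the formula $Y=(\Id-x)/\tau$ identifies the locus $\tau\neq0$ with $\{(x,\tau)\mid\tau^2=2-\tr x\neq0\}$. This locus has class $\one+\eta(2-t)-\nu$, and its quotient by $Y\mapsto-Y$ has class $\one-\nu$.

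The locus $\tau=0$ lies over $x=\Id$. The eigenlines of $Y$ for $\pm\imat$ identify it with $P$, and $Y\mapsto -Y$ swaps them. By (\ref{eqn:P}), it adds $(q^2+q)\delta$ to $s$ and $q^2\delta$ to $r$.
\end{proof}

\begin{prop}\label{prop:squares}
For all $g\geq1$,
$$
h^{*g}=s^{*2g}=r^{*(2g-1)}*\big(r+(2^{2g}-1)\theta_+\big).
$$
\end{prop}

\begin{proof}
For $B=\smat{a&b\\c&d}\in G$, define $j=j(B)\in G$ to be
$$
\imat\begin{pmatrix}1&(d-a)/c\\0&-1\end{pmatrix},\qquad
\imat\begin{pmatrix}1&0\\(d-a)/b&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$
on the strata $\{c\neq0\}$, $\{c=0,\,b\neq0\}$, $\{b=c=0\}$ respectively. Then $j(-B)=j(B)$ and $\tr j=\tr (jB)=0$. So $j^2=(jB)^2=-\Id$, which gives $jBj^{-1}=B^{-1}$. The substitution
\begin{equation}\label{eqn:subst}
B=(Y_1Y_2)^{-1},\qquad A=Y_1\,j(B)
\end{equation}
is a bijection of $G^2$, and an isomorphism over each of the three strata. It satisfies
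$$
[A,B]=Y_1B^{-1}Y_1^{-1}B^{-1}=Y_1^2Y_2^2=(-Y_1^2)(-Y_2^2).
$$
Hence $h=s*s$.

Under (\ref{eqn:subst}), the group of sign changes $(\pm Y_1,\pm Y_2)$ corresponds to the group of sign changes $(\pm A,\pm B)$. The automorphisms $(A,B)\mapsto(AB,B)$ and $(A,B)\mapsto(A,BA)$ preserve $[A,B]$. They conjugate the sign changes $(A,-B)$ and $(-A,B)$, respectively, to $(-A,-B)$. So the three intermediate quotients of $G^2$ have the same class. In the variables $Y_1,Y_2$, two of these classes are $r*s$ and $s*r$, and the full quotient has class $r*r$. Therefore $r$ and $s$ commute, and Lemma \ref{lem:klein} gives
$$
s*s+2\,r*r=3\,r*s .
$$
Since $s=r+\theta_+$, this says that $\theta_+*\theta_+=r*\theta_+$. Now expand $(r+\theta_+)^{*2g}$. Each of the $2^{2g}-1$ monomials containing $\theta_+$ equals $r^{*(2g-1)}*\theta_+$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of $e(\oX^g_C)$}\label{sec:X}
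%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As $r=\one+q^2\delta-\nu$, it remains to understand convolution with $\nu$.

\begin{lem}\label{lem:key}
Let $\psi:F\to\CC$ be a morphism, and let $f=[\{(x,z)\in G\x F\mid\tr x=\psi(z)\}]$. Then
$$
\nu*f=e(F)\,(q\one-\sigma)+q\,\sigma\cdot f .
$$
\end{lem}

\begin{proof}
The variety of eigenlines $L=\{(x,\ell)\in G\x\PP^1\mid x\ell=\ell\}$ has class $\one+\sigma$. Indeed, for $x\neq\pm\Id$ an eigenline is determined by its eigenvalue $\mu$, that is, by the square root $\imat(\mu-\mu^{-1})$ of $4-t^2$. Over $\pm\Id$ the fibre is $\PP^1$ instead of a point.

Consider the pairs $(\ell,N)$, where $\ell\in\PP^1$ and $N$ is a nilpotent matrix vanishing on $\ell$. They form a line bundle over $\PP^1$. The map $(\ell,N)\mapsto\Id+N$ onto $\{t=2\}$ is bijective except over $\Id$, where the fibre is $\PP^1$. So it has class $\nu+q\delta$. Since $(\Id+N)^{-1}=\Id-N$, the class $(\nu+q\delta)*f$ is that of
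$$
\{(x,\ell,N,z)\mid \tr x-\tr(Nx)=\psi(z)\},
$$
mapped to $G$ by $x$. In a basis whose first vector spans $\ell$, we have $N=\smat{0&n\\0&0}$ and $\tr(Nx)=n\,x_{21}$. If $x\ell\neq\ell$, then $x_{21}\neq0$, so $z$ is free and determines $N$. If $x\ell=\ell$, then $N$ is free and the equation is $\tr x=\psi(z)$. Hence
$$
(\nu+q\delta)*f=e(F)\big((q+1)\one-[L]\big)+q\,[L]\cdot f .
$$
Substituting $[L]=\one+\sigma$ gives the result.
\end{proof}

\begin{cor}\label{cor:nu}
We have
$$
\nu*\one=q^2\one,\qquad \nu*\nu=q^2\delta+q\one-\sigma,\qquad \nu*\sigma=\sigma,\qquad \nu*\theta_\pm=q\,\theta_\mp .
$$
\end{cor}

\begin{proof}
For the first two, take $F=\CC$ and $F=\{2\}$, and note that $\sigma\cdot\nu=q\delta$.

By linearity, Lemma \ref{lem:key} applies to $f=\eta(p)$, with $e(F)$ replaced by $e(\{(t,\tau)\in\CC^2\mid\tau^2=p(t)\})-q$. This number is $-1$ for $p=4-t^2$, where the curve is $\CC^*$. It is $0$ for $p=2\mp t$, where the curve is $\CC$. By (\ref{eqn:eta}),
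\begin{align*}
\sigma\cdot\eta(4-t^2)&=\one-\nu_+-\nu_-,\\
\sigma\cdot\eta(2\mp t)&=\eta(2\pm t)\cdot(\one-\nu_\pm)+q\delta_\mp=\theta_\mp-\nu_\pm .
\end{align*}
In the last step, $\eta(2\pm t)\cdot\nu_\pm=\nu_\pm$ because the cover $\tau^2=4$ is trivial. Therefore
$$
\nu*\eta(4-t^2)=\sigma-q\nu_+-q\nu_-,\qquad \nu*\eta(2\mp t)=q\theta_\mp-q\nu_\pm .
$$
As $\nu*\delta_\pm=\nu_\pm$, these are the last two formulas.
\end{proof}

Put $m=2^{2g}$ and
$$
\alpha_\pm=(q\mp1)(q\delta\pm\nu)\mp\one-\sigma,\qquad
\gamma_\pm=\tfrac12\big(\alpha_\pm+(m-1)(\theta_+\pm\theta_-)\big).
$$

\begin{prop}\label{prop:X}
For all $g\geq1$,
$$
h^{*g}=(q^3-q)^{2g-1}\one+(q^2-1)^{2g-1}\sigma+(q^2-q)^{2g-1}\gamma_++(q^2+q)^{2g-1}\gamma_- .
$$
\end{prop}

\begin{proof}
By Corollary \ref{cor:nu},
$$
\nu*\alpha_\pm=\pm(q\mp1)\big(q(q\delta\pm\nu)+q\one-\sigma\big)\mp q^2\one-\sigma=\pm q\,\alpha_\pm .
$$
So $\one,\sigma,\gamma_+,\gamma_-$ are eigenvectors of convolution with $\nu$, with eigenvalues $q^2,1,q,-q$. Apply $e$ to these four equations and use (\ref{eqn:mass}). The first gives $e(\nu)=q^2$, and the others then give $e(\sigma)=e(\gamma_\pm)=0$. Now $r*f=e(f)\one+q^2f-\nu*f$, so the same four classes are eigenvectors of convolution with $r$, with eigenvalues
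$$
q^3-q,\qquad q^2-1,\qquad q^2-q,\qquad q^2+q .
$$
Finally, $\alpha_++\alpha_-=2(q^2\delta-\nu-\sigma)$, so that
$$
r+(m-1)\theta_+=\one+\sigma+\gamma_++\gamma_- .
$$
The result follows from Proposition \ref{prop:squares}.
\end{proof}

To get $e(\oX^g_C)$, we evaluate Proposition \ref{prop:X} at $C$. The value $\eta(p)(C)$ is $0$ if $p(\tr C)=0$, and $1$ otherwise. The definitions thus give the following table.
\begin{equation}\label{eqn:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
 &\Id&-\Id&J_+&J_-&\xi_\lambda\\ \hline
\sigma&q&q&0&0&1\\
\theta_+&q&1&0&1&1\\
\theta_-&1&q&1&0&1\\
\alpha_+&(q+1)(q-2)&-(q+1)&q-2&-1&-2\\
\alpha_-&(q-1)q&-(q-1)&-q&1&0\\ \hline
2\gamma_+&(q+1)(m+q-3)&(q+1)(m-2)&m+q-3&m-2&2(m-2)\\
2\gamma_-&(q-1)(m+q-1)&-(q-1)m&-(m+q-1)&m&0
\end{array}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of $e(\cM_C)$}\label{sec:M}
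%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A tuple in $G^{2g}$ is \emph{reducible} if its matrices have a common eigenline. In that case its product of commutators has trace $2$. Recall that the closed conjugation orbits are those of the irreducible tuples and of the diagonal tuples. The group $\PGL(2,\CC)$ acts freely on the irreducible locus of $\oX^g_{\pm\Id}$. By Luna's slice theorem \cite{Lu}, this locus is a principal bundle over its image in $\cM_{\pm\Id}$, so (E3) applies to it.

\begin{proof}[Proof of Theorem \ref{thm:main} for $C\neq\Id$]
We write $\smat{a&b\\c&d}$ for a matrix of the tuple.
\begin{itemize}
\item For $C=-\Id$ every tuple is irreducible, so $e(\cM_{-\Id})=e(\oX^g_{-\Id})/(q^3-q)$.
\item For $C=\xi_\lambda$ the stabilizer acts through $\CC^*$, by $(b,c)\mapsto(yb,y^{-1}c)$. Every tuple is irreducible, so it has a first matrix with $b\neq0$. The action is therefore free, its orbits are closed, and each orbit has exactly one point where that entry is $1$.
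\item For $C=J_\pm$ the stabilizer acts through $\CC$, by
$$
(a,b,c,d)\mapsto\big(a+yc,\ b+y(d-a)-y^2c,\ c,\ d-yc\big).
$$
If some matrix has $c\neq0$, we normalize the first such matrix by $a=0$. Otherwise some matrix has $a\neq d$, since the matrices do not all commute, and we normalize the first such matrix by $b=0$. Again this selects one point in each orbit.
\end{itemize}
In the last two cases, $\oX^g_C$ is thus a disjoint union of strata $\CC^*\x S_k$, respectively $\CC\x S_k$, and $\cM_C$ is the disjoint union of the $S_k$. So $e(\cM_{\xi_\lambda})=e(\oX^g_{\xi_\lambda})/(q-1)$ and $e(\cM_{J_\pm})=e(\oX^g_{J_\pm})/q$. Inserting the last four columns of (\ref{eqn:table}) in Proposition \ref{prop:X} and dividing term by term, we obtain the last four formulas of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $C=\Id$]
Let $R\subset\oX^g_{\Id}$ be the reducible locus. Let $T=(\CC^*)^{2g}$ be the set of diagonal tuples, with $\ZZ_2$ acting by inversion. Then $T/\ZZ_2$ maps bijectively to the image of $R$ in $\cM_{\Id}$, so
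\begin{equation}\label{eqn:MId}
e(\cM_{\Id})=\frac{e(\oX^g_{\Id})-e(R)}{q^3-q}+e(T)^+ .
\end{equation}
As $\CC^*/\ZZ_2\cong\CC$, we have $e(\CC^*)^+=q$ and $e(\CC^*)^-=-1$. By (E2),
$$
e(T)^\pm=\tfrac12\big((q-1)^{2g}\pm(q+1)^{2g}\big).
$$

Let $R_1$ parametrize the tuples of $R$ together with an invariant line. Let $R_2$ parametrize them together with an ordered pair of distinct invariant lines, and let $\ZZ_2$ swap the two lines. We claim that
$$
e(R)=e(R_1)-e(R_2)+e(R_2/\ZZ_2)=e(R_1)-e(R_2)^- .
$$
Over the tuples with exactly one invariant line, $R_1\to R$ is bijective and $R_2$ is empty. Over those with exactly two, $R_2\to R_1$ and $R_2/\ZZ_2\to R$ are bijective. The finitely many remaining tuples consist of matrices $\pm\Id$, and each contributes $(q+1)-(q^2+q)+q^2=1$ by (\ref{eqn:P}). This proves the claim.

Recording the eigenvalues on the first line gives an equivariant isomorphism $R_2\cong P\x T$. Hence
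$$
e(R_2)^-=q^2e(T)^-+q\,e(T)^+=\tfrac12(q^3-q)\big((q-1)^{2g-1}-(q+1)^{2g-1}\big).
$$
The map $R_1\to\PP^1$ is Zariski locally trivial. Its fibre consists of the matrices $A_i=\smat{\lambda_i&a_i\\0&\lambda_i^{-1}}$, $B_i=\smat{\mu_i&b_i\\0&\mu_i^{-1}}$ with $\prod[A_i,B_i]=\Id$, that is, with
$$
\sum_{i=1}^g\lambda_i\mu_i\big((\lambda_i-\lambda_i^{-1})b_i-(\mu_i-\mu_i^{-1})a_i\big)=0 .
$$
This is a linear equation in the $a_i,b_i$, and it is trivial exactly when all $\lambda_i,\mu_i$ are $\pm1$. So
$$
e(R_1)=(q+1)\Big(\big((q-1)^{2g}-m\big)q^{2g-1}+mq^{2g}\Big)=(q^3-q)\,q^{2g-2}\big((q-1)^{2g-1}+m\big).
$$
By Proposition \ref{prop:X} and the first column of (\ref{eqn:table}), equation (\ref{eqn:MId}) becomes
\begin{align*}
e(\cM_{\Id})={}&(q^3-q)^{2g-2}+(q^2-1)^{2g-2}-mq^{2g-2}\\
&+\tfrac12(m+q-3)(q^2-q)^{2g-2}+\tfrac12(m+q-1)(q^2+q)^{2g-2}-(q-1)(q^2-q)^{2g-2}\\
&+\tfrac12\big((q-1)^{2g-1}-(q+1)^{2g-1}\big)+\tfrac12\big((q-1)^{2g}+(q+1)^{2g}\big).
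\end{align*}
The second line equals $\frac12(m+q-1)\big((q^2+q)^{2g-2}+(q^2-q)^{2g-2}\big)-q(q^2-q)^{2g-2}$. The third equals $\frac12q\big((q+1)^{2g-1}+(q-1)^{2g-1}\big)$. This is the stated formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences for other surfaces}\label{sec:cons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The substitution (\ref{eqn:subst}) gives a geometric reason for Vogel's relation \cite{Vo} between orientable and non-orientable surfaces, valid for every holonomy.

\begin{cor}
For all $g\geq1$ and $C\in G$, the varieties $\oX^g_C$ and $\{Y_1^2\cdots Y_{2g}^2=C\}\subset G^{2g}$ can be partitioned into isomorphic locally closed pieces. In particular, they have the same class in the Grothendieck ring of varieties.
\end{cor}

\begin{proof}
Apply (\ref{eqn:subst}) to each pair $(A_i,B_i)$.
\end{proof}

Further unipotent punctures need no new computation. The next formula is due to Gonz\'alez-Prieto \cite{GP}.

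\begin{cor}
Let $g,k\geq1$. The variety of solutions in $G^{2g+k}$ of $C_1\cdots C_k\prod_{i=1}^g[A_i,B_i]=\Id$, with every $C_j$ conjugate to $J_+$, has E-polynomial
\begin{align*}
(q^3-q)^{2g-1}(q^2-1)^k&+\tfrac12(q^2-q)^{2g-1}(q-1)^k(q+1)(2^{2g}+q-3)\\
&+\tfrac12(q^2+q)^{2g-1}(-q-1)^k(q-1)(2^{2g}+q-1).
\end{align*}
\end{cor}

\begin{proof}
The polynomial is the value of $(\nu-\delta)^{*k}*h^{*g}$ at $\Id$. Convolution with $\nu-\delta$ multiplies $\one,\sigma,\gamma_+,\gamma_-$ by $q^2-1$, $0$, $q-1$, $-q-1$ respectively. Now use Proposition \ref{prop:X} and (\ref{eqn:table}).
\end{proof}

\end{document}
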